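\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd,theorem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\par}
\newenvironment{proofof}[1]{\noindent{\bf Proof of \ref{#1}:}}{\qed\par}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\N}{\mathbf N}
\newcommand{\cC}{\mathcal C}
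\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Real Root Representations That Cannot Be Glued}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be a quiver without oriented cycles. Weist introduced two constructions that build indecomposable representations of $Q$ by gluing smaller ones, and that extend Schofield induction and Ringel's reflection functors. He asked which roots can be reached in this way, and knew of no root that cannot. We give infinitely many such roots, all of them real, on a quiver with four vertices. The first is $(4,16,28,1)$.

The corresponding indecomposables have two properties, one for each construction. Every simple representation of the quiver can be extracted from any one of them by taking kernels and cokernels; in particular, they are semistable for no nonzero weight. Furthermore, whenever one of them is written as an extension with perpendicular end terms, an isotypic end term must be semisimple.
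\end{abstract}

\section{Introduction}

Let $Q$ be a quiver without oriented cycles, and let $k$ be an algebraically closed field of any characteristic. Kac \cite{Ka} proved that the dimension vectors of the indecomposable representations of $Q$ are the positive roots of the underlying graph, and that a real root carries exactly one indecomposable. His proof does not say what these representations look like. A basic approach to this question is to assemble an indecomposable from smaller pieces, and we first recall how far that approach is known to go.

\vspace{.2cm}
\noindent{\bf Schur roots.}
A root is called a Schur root if it carries a {\em brick}, that is, a representation with endomorphism ring $k$. For a real Schur root that is not simple, Schofield induction \cite{Sc} builds the indecomposable from copies of two smaller bricks. Ringel \cite{R2} used this to show that it is a {\em tree module}: in a suitable basis, the nonzero matrix entries form the edges of a tree. Weist \cite{We1} constructed indecomposable tree modules for the imaginary Schur roots.

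\vspace{.2cm}
\noindent{\bf Ringel's reflection functors.}
Ringel \cite{R1} realized the reflection in a real Schur root by a pair of universal extensions. These functors reach many roots that are not Schur roots, including all of the real roots of certain quivers with three vertices \cite{Wi1}. On the other hand, Wiedemann \cite{Wi2} found a real root of a quiver with eight vertices that they miss.

\vspace{.2cm}
\noindent{\bf Weist's gluing functors.}
Any sequence $\N=(N_1,\ldots,N_r)$ of representations determines a new quiver $Q(\N)$ and a functor $F_\N:\rep Q(\N)\to\rep Q$, which glues copies of the $N_i$ along extension classes. Weist \cite{We2} proved that this functor preserves indecomposability in two situations. In the first, the $N_i$ are bricks with no maps between them; such a sequence is called {\em elementary}. In the second, the terms of an elementary sequence are attached to one further indecomposable that is perpendicular to them; we will call such a sequence {\em anchored} (Definition \ref{anchored}). Together these constructions include Schofield induction and Ringel's reflection functors.

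\vspace{.2cm}
Every indecomposable $M$ can be glued in two trivial ways, namely from the one-term sequence $(M)$ and from the sequence of simple representations. Setting these aside, we have the following problem.

\begin{problem}\label{problem}\cite[Question 1.2]{We2}
Which non-Schur roots carry an indecomposable that is glued from an elementary or an anchored sequence? In particular, do they all?
\end{problem}

Weist reports that he knows of no root for which both constructions fail, and he proposes a positive answer as a route to Ringel's conjecture that every root carries an indecomposable tree module \cite[Problem 9]{R3}. We show that the answer to the second question is no. For the rest of the paper, with the exception of Section \ref{gluing}, $Q$ will be the quiver with vertices $a,b,c,z$ and six arrows
$$\alpha_1,\alpha_2:a\to b,\qquad \beta_1,\beta_2:b\to c,\qquad \gamma:c\to z,\qquad \delta:a\to z.$$

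\begin{theorem}\label{main}
For every $n\geq2$, the vector
$$d_n=(n^2,\;5n^2-3n+2,\;8n^2-4n+4,\;1)$$
is a real root of $Q$ and is not a Schur root. Its unique indecomposable representation is not glued in any nontrivial way from an elementary or an anchored sequence.
\end{theorem}

The closest earlier result is Wiedemann's example, which excludes Ringel's functors alone. Theorem \ref{main} does not classify the roots that can be reached, and it does not decide Ringel's conjecture. Indeed, our examples are tree modules (Remark \ref{tree}). We also leave open the version of Problem \ref{problem} in which the quiver is required to be a tree.

In Section \ref{gluing} we define the gluing functors and extract an obstruction from each construction. In Section \ref{family} we build the indecomposable of dimension $d_n$ and show that it generates all of the simple representations (Theorem \ref{generate}), which disposes of elementary sequences. Section \ref{cuts} is devoted to its perpendicular decompositions (Theorem \ref{isotypic}), and ends with the proof of Theorem \ref{main}.

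\section{Gluing functors}\label{gluing}

In this section $Q$ may be any quiver without oriented cycles. The functors of Section \ref{two} are those of \cite[\S 2.2]{We2}.

\subsection{The two constructions}\label{two}

All representations are finite dimensional. We write $\Ext$ for $\Ext^1$, and $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$. The higher extension groups vanish, and
$$\hom(X,T)-\ext(X,T)=\la X,T\ra:=\sum_{v}\dim X_v\dim T_v-\sum_{v\to w}\dim X_v\dim T_w.$$
We write $X\perp T$ if $\Hom(X,T)=0=\Ext(X,T)$. The simple representation at a vertex $v$ is denoted by $S_v$. A representation of a full subquiver will be regarded as a representation of $Q$, which changes neither $\Hom$ nor $\Ext$. A representation is {\em isotypic} if it is a direct sum of copies of one indecomposable.

Given a sequence $\N=(N_1,\ldots,N_r)$, let $Q(\N)$ be the quiver with vertices $1,\ldots,r$ and with $\ext(N_i,N_j)$ arrows from $i$ to $j$ whenever $i\neq j$. To the arrows $\rho:i\to j$ we assign elements
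$$\chi^\rho\in\bigoplus_{v\to w}\Hom_k\big((N_i)_v,(N_j)_w\big)$$
that represent a basis of $\Ext(N_i,N_j)$. For a representation $Y$ of $Q(\N)$, we let $F_\N Y$ be the graded vector space $\bigoplus N_i\otimes Y_i$, on which an arrow $e$ of $Q$ acts by
$$\sum_i (N_i)_e\otimes 1+\sum_\rho\chi^\rho_e\otimes Y_\rho.$$
This defines an exact functor $F_\N$. Everything that we say applies to every choice of the elements $\chi^\rho$.

The sequence $\N$ is {\em elementary} if each $N_i$ is a brick and $\Hom(N_i,N_j)=0$ for $i\neq j$.

\begin{theorem}\label{weist}{\em\cite[\S 3.1]{We2}}
If $\N$ is elementary, then $F_\N$ is fully faithful.
\end{theorem}

\begin{definition}\label{anchored}
The sequence $\N$ is {\em anchored below} if the following conditions hold:
\begin{enumerate}
\item $(N_2,\ldots,N_r)$ is elementary, and its quiver has no oriented cycles;
\item $N_1$ is indecomposable, and $N_1\perp N_j$ for all $j\geq2$;
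\item $F_\N Y$ is indecomposable whenever $Y$ is indecomposable and $\dim Y_1=1$.
\end{enumerate}
It is {\em anchored above} if the same conditions hold with $N_j\perp N_1$ in (2), and {\em anchored} if it is anchored above or below.
\end{definition}

\begin{remark}
Weist's second construction \cite[\S 3.2]{We2} concerns sequences of the shape (1) and (2), and gives sufficient conditions for indecomposability to be preserved. We have put the conclusion (3) into the definition, so that our results do not depend on which sufficient conditions are used.
\end{remark}

We say that $M$ is {\em glued from} $\N$ if $M\cong F_\N Y$ for some $Y$ with all $Y_i\neq0$. We place no restriction on $\dim Y_1$. The requirement that each $Y_i$ be nonzero costs nothing, because a subsequence of an elementary or anchored sequence is again elementary or anchored. The gluing is {\em trivial} if $\N=(M)$ or if every $N_i$ is simple.

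\subsection{Two obstructions}

Let $\cC(M)$ be the smallest full subcategory of $\rep Q$ that contains $M$ and is closed under finite direct sums, kernels, and cokernels. It is also closed under images and direct summands.

\begin{lemma}\label{first}
Suppose that $\cC(M)$ contains every simple representation of $Q$. If $M$ is glued from an elementary sequence $\N$, then every $N_i$ is simple.
\end{lemma}

\begin{proof}
The functor $F_\N$ is exact, and fully faithful by Theorem \ref{weist}, hence its essential image is closed under direct sums, kernels, and cokernels. It therefore contains $\cC(M)$. Choose a simple subrepresentation $S$ of $N_i=F_\N S_i$, and write $S\cong F_\N Y$. The inclusion comes from a nonzero map $Y\to S_i$, which must be surjective. By exactness, $S=N_i$.
\end{proof}

A {\em cut} of $M$ is an exact sequence
$$0\longrightarrow X\longrightarrow M\longrightarrow T\longrightarrow 0$$
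with $X\neq0$, $T\neq0$, and $X\perp T$. We will denote it by $(X,T)$.

\begin{lemma}\label{second}
Suppose that $M$ is glued from an anchored sequence $\N$ with $r\geq2$. Then $M$ has a cut $(X,T)$ in which $X$ or $T$ is a direct sum of copies of $N_1$. If $N_1$ is a brick and $\Hom(T,X)=0$, then $\N$ is elementary.
\end{lemma}

\begin{proof}
Passing to the opposite quiver if necessary, we may assume that $\N$ is anchored below, so that $1$ is a sink of $Q(\N)$. Write $M=F_\N Y$, let $y_j=\dim Y_j$, and let $Y'$ be the restriction of $Y$ to the vertices $2,\ldots,r$. Then $X=N_1\otimes Y_1$ is a subrepresentation of $M$ with quotient $T=F_\N Y'$. Condition (1) implies that $T$ is an iterated extension of copies of $N_2,\ldots,N_r$, hence $X\perp T$ by condition (2).

Let $H=\bigoplus_{\rho:j\to1}\Hom_k(Y_j,k)$. Each $\eta\in H$ extends $Y'$ to a representation $Y^\eta$ with $k$ at the vertex $1$. The representation $F_\N Y^\eta$ is an extension of $T$ by $N_1$, and its class depends linearly on $\eta$. We claim that the resulting map $H\to\Ext(T,N_1)$ is injective.

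Suppose that $\eta\neq0$ lies in the kernel, and let $Y^0$ be the indecomposable summand of $Y^\eta$ that is nonzero at the vertex $1$. Since $\eta\neq0$, we have $Y^0\neq S_1$. The inclusion of $N_1$ into $F_\N Y^\eta$ splits and factors through $F_\N Y^0$, so $N_1$ is a proper direct summand of $F_\N Y^0$. This contradicts condition (3), and proves the claim.

We now have $\ext(T,N_1)\geq\sum_{j\geq2}y_j\ext(N_j,N_1)$. Adding $\la T,N_1\ra=\sum_{j\geq2}y_j\la N_j,N_1\ra$ to both sides, we obtain
$$\hom(T,N_1)\geq\sum_{j\geq2}y_j\hom(N_j,N_1).$$
If $\Hom(T,X)=0$, it follows that $\Hom(N_j,N_1)=0$ for all $j\geq2$. When $N_1$ is a brick, this makes $\N$ elementary.
\end{proof}

\section{A family of real root representations}\label{family}

We now return to the four-vertex quiver $Q$ of the introduction, and fix $n\geq2$. Let $Q'$ be the full subquiver on $a,b,c$, and let $Q''$ be the full subquiver on $b,c$. We will build our representation in three stages, on $Q''$, on $Q'$, and on $Q$.

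\subsection{The construction}

The quiver $Q''$ is the Kronecker quiver. For $j\geq0$, let $P_j$ be its indecomposable preprojective representation, with dimension $j$ at $b$ and $j+1$ at $c$. Thus $P_0=S_c$, and $P_1$ is the projective representation of $Q''$ at $b$. We use the following standard facts (see, for example, \cite[VIII.7]{ARS}). A subrepresentation of a direct sum of $P_j$'s is again such a sum. For $j\geq1$, the representation $P_j$ is generated by its space at $b$. We have
\begin{equation}\label{kron}
\hom(P_i,P_j)=\max(0,j-i+1)\qquad\text{and}\qquad\ext(P_i,P_j)=\max(0,i-j-1),
\end{equation}
and there are nonsplit exact sequences
\begin{equation}\label{ar}
0\longrightarrow P_j\longrightarrow P_{j+1}^2\longrightarrow P_{j+2}\longrightarrow0.
\end{equation}

Let $A\subset k[t]$ be the space of polynomials of degree less than $n$, and put
$$U=A\oplus A\qquad\text{and}\qquad L=\{(tf,f)\mid \deg f<n-1\}\subset U,$$
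so that $\dim L=n-1>0$. Let $E=P_2^2$, which contains $P_1$ by \eqref{ar}, and let
$$K=P_1\otimes U+E\otimes L\;\subset\;E\otimes U.$$
Choosing a complement to $L$ in $U$, we see that
\begin{equation}\label{K}
K\cong P_1^{\,n+1}\oplus P_2^{\,2(n-1)}.
\end{equation}
On the other hand, $K$ is an extension of $P_3\otimes L$ by $P_1\otimes U$, and its class in
$$\Ext(P_3\otimes L,P_1\otimes U)=\Hom_k(L,U)$$
is the inclusion.

We extend $K$ to a representation $R$ of $Q'$ by putting $R_a=A$, and letting $\alpha_1$ and $\alpha_2$ be the two coordinate inclusions of $A$ into $U=(P_1\otimes U)_b$. Its dimension vector is $(n,5n-3,8n-4)$. Let $G$ be the projective representation of $Q'$ at $a$, which has dimension vector $(1,2,4)$. The subrepresentation $R^\circ$ of $R$ generated by $R_a$ satisfies
\begin{equation}\label{R0}
R^\circ\cong G\otimes A\qquad\text{and}\qquad R/R^\circ\cong P_3\otimes L.
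\end{equation}
Note that $R^\circ\perp C$ for every representation $C$ of $Q''$.

\begin{lemma}\label{R}
The representation $R$ is a brick, and we have
$$\hom(R,P_1)=0,\qquad\ext(R,P_1)=n-1,\qquad\hom(P_1,R)=5n-3,\qquad\ext(P_1,R)=0.$$
\end{lemma}

\begin{proof}
Let $\phi$ be an endomorphism of $R$, and let $g=\phi_a\in\End_k(A)$. Then $\phi$ preserves $P_1\otimes U$, on which it acts by $1\otimes(g\oplus g)$. It acts on $P_3\otimes L$ by $1\otimes h$ for some $h\in\End_k(L)$. Compatibility with the extension class of $K$ says that $g\oplus g$ restricts to $h$ on $L$. In particular it preserves $L$, hence $g(t^{j+1})=t\,g(t^j)$ for $0\leq j\leq n-2$. Since $g(t^{n-1})=t^{n-1}g(1)$ lies in $A$, the polynomial $g(1)$ is a constant $\lambda$, and $g=\lambda$. The map $\phi-\lambda$ therefore factors through a map $P_3\otimes L\to K$, which vanishes by \eqref{kron} and \eqref{K}.

By \eqref{R0}, the groups $\Hom(R,P_1)$ and $\Ext(R,P_1)$ are unchanged when $R$ is replaced by $P_3\otimes L$, which gives the first two formulas. The last two hold because $P_1$ is the projective representation of $Q'$ at $b$.
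\end{proof}

\begin{definition}\label{M}
Let $V=(P_1)_c$, a space of dimension $2$. We define $M$ to be the representation of $Q$ whose restriction to $Q'$ is
$$M'=(R\otimes A^*)\;\oplus\;(P_1\otimes V^*),$$
with $M_z=k$. The arrow $\delta$ acts by the trace on $M_a=A\otimes A^*$. The arrow $\gamma$ acts by zero on $R_c\otimes A^*$ and by the trace on $V\otimes V^*$.
\end{definition}

\begin{proposition}\label{real}
We have
$$\End(M)=k\oplus\Hom(P_1\otimes V^*,R\otimes A^*),$$
where the second summand is a nonzero ideal with square zero. The vector $d_n$ is a real root which is not a Schur root, and $M$ is its unique indecomposable representation.
\end{proposition}

\begin{proof}
By Lemma \ref{R}, an endomorphism of $M'$ consists of elements $g\in\End_k(A^*)$ and $g'\in\End_k(V^*)$, along with a map $f:P_1\otimes V^*\to R\otimes A^*$. Suppose that it extends to $M$ by the scalar $\lambda$ at $z$. Compatibility with $\delta$ says that $g=\lambda$, and compatibility with $\gamma$ says that $g'=\lambda$. There is no condition on $f$, because $P_1$ vanishes at $a$ and $\gamma$ vanishes on $R_c\otimes A^*$. This proves the first statement, hence $M$ is indecomposable and is not a brick.

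The dimension vector of $M$ is $d_n$. We have $\la R,R\ra=n^2+(3n-1)^2-2n(5n-3)=1$, and Lemma \ref{R} gives $\la R,P_1\ra+\la P_1,R\ra=4n-2$. Therefore
$$\la M,M\ra=\big(n^2+4+2n(4n-2)\big)+1-n^2-(8n^2-4n+4)=1.$$
By Kac's theorem, $d_n$ is a real root and $M$ is the only indecomposable of this dimension.
\end{proof}

\begin{example}
When $n=2$, the representation $R$ has dimension vector $(2,7,12)$, and $M$ has dimension vector $(4,16,28,1)$. Its endomorphism ring has dimension $1+2\cdot2\cdot7=29$.
\end{example}

\begin{remark}\label{tree}
The bricks $R$ and $P_1$ have no self-extensions, so they are tree modules by \cite{R2}. Fix tree bases for them, and give $A^*$ and $V^*$ the dual bases. Then each of the $n+2$ summands of $M'$ is joined to $M_z$ by exactly one nonzero matrix entry, hence $M$ is a tree module.
\end{remark}

\subsection{The subcategory generated by $M$}

\begin{theorem}\label{generate}
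The category $\cC(M)$ contains all four simple representations of $Q$.
\end{theorem}

\begin{proof}
By \eqref{K}, $K$ is generated by $K_b$, so it is the sum of the images of all maps $P_1\to R$. Proposition \ref{real} then tells us that $K\otimes A^*$ is the sum of the images of the nilpotent endomorphisms of $M$, hence it lies in $\cC(M)$. So do its summands $P_1$ and $P_2$. By \eqref{ar}, $S_c$ is the kernel of a map $P_1^2\to P_2$, and $S_b$ is the cokernel of the inclusion $S_c^2\to P_1$.

The arrows $\alpha_1$ and $\alpha_2$ act by zero on $M/(K\otimes A^*)$, therefore the kernel of $\delta$ is a direct summand of this quotient, isomorphic to $S_a^{n^2-1}$. Since $n\geq2$, we have $S_a\in\cC(M)$. Finally, we pass from $M$ to $S_z$ by taking the kernels of three successive surjections, onto sums of copies of $S_a$, of $S_b$, and of $S_c$.
\end{proof}

\begin{corollary}
The representation $M$ is not $\theta$-semistable, in the sense of {\em\cite{Ki}}, for any nonzero weight $\theta$. If $C\perp M$ or $M\perp C$, then $C=0$.
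\end{corollary}

\begin{proof}
The category of $\theta$-semistable representations is closed under direct sums, kernels, and cokernels \cite{Ki}, and so are the two perpendicular categories of $C$ \cite{Sc}. If one of these categories contains $M$, then it contains every simple representation, which forces $\theta=0$ or $C=0$.
\end{proof}

\section{Cuts}\label{cuts}

In view of Lemma \ref{second}, it remains to understand the cuts of $M$ that have an isotypic side. Our goal in this section is the following result.

\begin{theorem}\label{isotypic}
Let $(X,T)$ be a cut of $M$. If $X$ is isotypic, then it is a sum of copies of $S_z$ or of $S_c$. If $T$ is isotypic, then it is a sum of copies of $S_a$ or of $S_b$. In either case, $\Hom(T,X)=0$.
\end{theorem}

The line $M_z$ lies on one side of the cut or the other, and we treat the two cases separately. In both we use a simple observation: if $X\subset C$ and $\Hom(X,C/X)=0$, then every endomorphism of $C$ preserves $X$.

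\subsection{Cuts with $X_z\neq0$}

\begin{proposition}\label{below}
Let $(X,T)$ be a cut of $M$ with $X_z\neq0$.
\begin{enumerate}
\item $T$ is decomposable. If it is isotypic, then it is a sum of copies of $S_a$ or of $S_b$.
\item If $X$ is indecomposable, then $X=S_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'=X/S_z\subset M'$. The representation $S_z$ is projective and $T_z=0$, hence $S_z\perp T$ and $X'\perp T$. Thus $X'$ is preserved by $\End(M')$, which contains $\End_k(A^*)\times\End_k(V^*)$. It follows that
$$X'=(X_R\otimes A^*)\oplus(X_P\otimes V^*)\qquad\text{and}\qquad T\cong T_R^{\,n}\oplus T_P^{\,2}$$
for subrepresentations $X_R\subset R$ and $X_P\subset P_1$ with quotients $T_R$ and $T_P$. In particular $T$ is decomposable, and
\begin{equation}\label{perp}
(X_R\oplus X_P)\perp(T_R\oplus T_P).
\end{equation}
A proper subrepresentation of $P_1$ is a sum of copies of $S_c$, so the vanishing of $\Hom(X_P,T_P)$ leaves three possibilities: $X_P$ is $0$, $S_c^2$, or $P_1$. In the last case $X_R$ contains the image of every map $P_1\to R$, and therefore contains $K$.

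Suppose that $T$ is isotypic. If $X_P=P_1$, then $T$ is supported at $a$. If $X_P=S_c^2$, then $T_P=S_b$ and $T$ is a sum of copies of $S_b$. If $X_P=0$, then $T_R$ is a sum of copies of $T_P=P_1$. Since $\Hom(R,P_1)=0$, this gives $T_R=0$ and $X_R=R$. But $\Ext(R,P_1)\neq0$, contradicting \eqref{perp}. This proves (1).

Now suppose that $X$ is indecomposable. A direct summand of $X'$ on which $\gamma$ and $\delta$ vanish is a proper direct summand of $X$, hence it must be zero. We apply this three times. First, $X_P\neq S_c^2$, for otherwise the kernel of the trace on $V\otimes V^*$ would be such a summand. Next, if $A_0\subset A^*$ is the annihilator of $(X_R)_a\subset A$, then $X_R\otimes A_0$ is such a summand. Hence either $X_R=0$, or $(X_R)_a=A$ and $X_R\supset R^\circ$. Finally, $X_R\neq R^\circ$, for otherwise $G\otimes\ker\delta$ would be such a summand.

If $X_P=P_1$, then $X_R$ contains both $K$ and $R^\circ$, and we reach the contradiction $T=0$. Therefore $X_P=0$ and $T_P=P_1$. It remains to rule out the possibility that $X_R$ properly contains $R^\circ$. In that case $Z=X_R/R^\circ$ is a nonzero subrepresentation of $P_3\otimes L$ with quotient $T_R$. Since $R^\circ$ is perpendicular to every representation of $Q''$, Equation \eqref{perp} gives $Z\perp P_1$ and $Z\perp T_R$. By \eqref{kron}, the first condition says that $Z\cong P_2^e$ for some $e>0$. The second then says that
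$$0=\la P_2,T_R\ra=2(n-1)-e.$$
Hence $\dim Z_b=4(n-1)$, which exceeds $\dim(P_3\otimes L)_b=3(n-1)$. We conclude that $X_R=0$, and so $X=S_z$.
\end{proof}

\subsection{Cuts with $X_z=0$}

Let $B\subset M$ be the direct sum of $K\otimes A^*$ and the kernel of the trace on $V\otimes V^*\subset M_c$. By \eqref{K},
\begin{equation}\label{B}
B\cong P_0^{\,3}\oplus P_1^{\,n(n+1)}\oplus P_2^{\,2n(n-1)}.
\end{equation}
We write $B^c$ for the subrepresentation of $B$ that consists of its space at $c$.

\begin{lemma}\label{quotient}
We have $C\perp M/B$ for every representation $C$ of $Q''$.
\end{lemma}

\begin{proof}
Let $D=M/B$. For any vertex $v$, the groups $\Hom(S_v,D)$ and $\Ext(S_v,D)$ are the kernel and cokernel of the map $D_v\to\bigoplus_{v\to w}D_w$. For $v=c$, this map is the isomorphism $M_c/\ker\gamma\to M_z$. For $v=b$, it is the map $V^*\to k^2$ given by evaluation on the basis $\beta_1(1),\beta_2(1)$ of $V$, which is again an isomorphism. The lemma follows by induction on the length of $C$.
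\end{proof}

\begin{proposition}\label{above}
Let $(X,T)$ be a cut of $M$ with $X_z=0$. Then $X=B$ or $X=B^c$, and $T$ is decomposable.
\end{proposition}

\begin{proof}
We begin by showing that $X_a=0$. A nonzero element of $X_a$ is killed by $\delta$, so by \eqref{R0} it generates a copy of $G$ inside of $X$. The restriction map $\Ext(X,T)\to\Ext(G,T)$ is surjective, hence $\Ext(G,T)=0$. Now $G$ is the quotient of the projective representation of $Q$ at $a$ by $S_z^5$, with one copy of $S_z$ for each of the five paths $\delta$ and $\gamma\beta_i\alpha_j$ from $a$ to $z$. Thus $\Ext(G,T)$ is the cokernel of the map $T_a\to T_z^5=k^5$ given by these paths. The four paths $\gamma\beta_i\alpha_j$ act by zero on $M$, and therefore on $T$, so this cokernel is nonzero. This is a contradiction.

We now know that $X$ is a representation of $Q''$. By Lemma \ref{quotient}, we have $X\subset B$ and $X\perp B/X$. Hence $X$ is preserved by $\End(B)$, and in terms of \eqref{B} we may write
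$$X=X_0^{\,3}\oplus X_1^{\,n(n+1)}\oplus X_2^{\,2n(n-1)}\qquad\text{with}\qquad X_j\subset P_j.$$
Suppose that $X_0=0$. Then $P_0$ is a summand of $B/X$, so $X\perp P_0$, and \eqref{kron} implies that $X$ is a sum of copies of $P_1$. It follows that $(B/X)_b=\Hom(P_1,B/X)=0$. But then $X_2=P_2$, which is impossible. Therefore $X_0=S_c$, and
$$(B/X)_c=\Hom(S_c,B/X)=0.$$
Thus $B/X$ is a sum of copies of $S_b$. If it is zero, then $X=B$. If not, then $X_b^*=\Hom(X,S_b)=0$, and $X=B^c$.

When $X=B$, the kernel of $\delta$ is a summand of $T$ isomorphic to $S_a^{n^2-1}$. When $X=B^c$, the subspace $K_b\otimes A^*$ of $T_b$ is killed by $\beta_1$ and $\beta_2$. It is strictly larger than the sum $U\otimes A^*$ of the images of $\alpha_1$ and $\alpha_2$, hence $S_b$ is a summand of $T$. Since $T_z\neq0$, we find in both cases that $T$ is decomposable.
\end{proof}

\subsection{Conclusion}

\begin{proofof}{isotypic}
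Since $\dim M_z=1$, the side of the cut that is nonzero at $z$ is isotypic only if it is indecomposable. The representation $B$ is not isotypic by \eqref{B}. The first two statements therefore follow from Propositions \ref{below} and \ref{above}.

The restriction of $M$ to $Q''$ is a sum of copies of $P_1$ and $P_2$, so $S_c$ is not a quotient of $M$ and $S_b$ is not a subrepresentation. The map $\delta$ is surjective and $\alpha_1$ is injective, so $S_z$ is not a quotient of $M$ and $S_a$ is not a subrepresentation. Thus $\Hom(M,X)=0$ when $X$ is isotypic, and $\Hom(T,M)=0$ when $T$ is isotypic. Each of these groups contains $\Hom(T,X)$.
\end{proofof}

\begin{proofof}{main}
By Proposition \ref{real}, $d_n$ is a real root which is not a Schur root, and $M$ is its only indecomposable. Suppose that $M$ is glued from $\N$. If $\N$ is elementary, then Theorem \ref{generate} and Lemma \ref{first} tell us that every $N_i$ is simple. If $\N$ is anchored and $r=1$, then $\N=(M)$ because $M$ is indecomposable.

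If $\N$ is anchored and $r\geq2$, then Lemma \ref{second} provides a cut $(X,T)$, one side of which is a sum of copies of $N_1$. By Theorem \ref{isotypic}, $N_1$ is simple and $\Hom(T,X)=0$. The second part of Lemma \ref{second} now says that $\N$ is elementary, and we are back in the first case.
\end{proofof}

\begin{remark}
Definition \ref{M} does exhibit $M$ as an extension, namely of $P_1^2$ by the subrepresentation $M_0$ that consists of $R\otimes A^*$ and $M_z$. The pair $(M_0,P_1)$ misses each of the two constructions for a single reason. It is not elementary because $\Hom(P_1,M_0)\neq0$, and it is not anchored below because $\Ext(M_0,P_1)\neq0$. The content of Theorem \ref{main} is that no other choice of pieces repairs this.
\end{remark}

\end{document}
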